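\documentclass[aps,pra,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exponential failure of the coboson ansatz for many fermion pairs on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coboson ansatz describes $N$ bound fermion pairs by creating all of them in the single-pair ground state. For two strongly bound pairs on a ring, its fidelity with the true ground state is known to be $8/\pi^2$. We prove an upper bound on the fidelity that holds for every $N$ and every strength of the contact attraction. In the thermodynamic limit it gives a fidelity per pair of at most $2/\pi+O(\eps^{1/4})$, where $\eps$ is the density times the pair size. The error per pair therefore survives at vanishing density. For each fixed $N$ we also find the exact fidelity at infinite attraction, and we prove that no other pair wavefunction does better in that limit. The proofs use an explicit integral operator that commutes with the Hamiltonian, and need neither a truncated basis nor the Bethe ansatz.
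\end{abstract}

\maketitle

\section{Introduction}

A bound state of two fermions is a boson, and a dilute gas of such pairs is usually pictured as a condensate. Coboson theory~\cite{Combescot} turns this picture into a trial state, the coboson ansatz, in which all pairs are created in the single-pair ground state and the Pauli principle is kept exactly. The pair operators are nearly bosonic when the constituents are highly entangled~\cite{Law,Chudzicki}, so the ansatz is expected to become accurate at low density.

One dimension is an exception. C\'espedes \emph{et al.}~\cite{Cespedes} found that the fidelity of the ansatz tends to $8/\pi^2$ for two strongly bound pairs on a long closed chain. Cuestas and Cormick~\cite{Cuestas} obtained the same value on a continuous ring, using a truncated coboson basis, and argued that the ansatz must also be inadequate for more pairs. Later studies treated two pairs in a trap~\cite{Jimenez,Superposition} and, numerically, two or three pairs on graphs~\cite{Ermann}. These works leave two questions open: how does the error grow with the number $N$ of pairs, and can a better pair wavefunction remove it?

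Related exact results suggest an answer. The Bethe solution of the model~\cite{Gaudin,Yang} indicates that strongly bound pairs behave as hard-core bosons~\cite{Fuchs,Girardeau}. For $N$ \emph{elementary} hard-core bosons, the squared overlap of the ground state with the uniform condensate is known~\cite{Gritsev,DeNardis,Gamayun}. It equals
\begin{equation}
f_N=\Big(\frac2\pi\Big)^{2\lfloor N/2\rfloor}\frac{N!!}{(N-1)!!}\;\sim\;\sqrt{\frac{\pi N}{2}}\,\Big(\frac2\pi\Big)^N .
\label{eq:fN}
\end{equation}
This does not settle either question. The overlap is exponentially small, so an approximation that reproduces energies and local observables gives no control over it at fixed density. Moreover, a condensate of general fermion pairs is not a bosonic product state. The exact fermionic overlaps of Ref.~\cite{Rylands} concern a different, non-normalizable state of pointlike pairs. The recent results on BCS states of maximal overlap in Ref.~\cite{Reuvers} concern Hamiltonians built from a few collective pair operators.

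Here we address both questions in the model of Ref.~\cite{Cuestas}. Let $L$ be the length of the ring, $1/\lambda$ the pair size and $\eps=N/(\lambda L)$. Our main result is that the fidelity of the ansatz is at most $CN^3e^{CN\eps^{1/4}}f_N$ for all $N$, $L$ and $\lambda$, with a numerical constant $C$. We then show that for fixed $N$ and $\eps\to0$ the fidelity tends to $f_N$, and that the same is true after optimizing over all pair wavefunctions.

Section~\ref{sec:cond} fixes the notation for pair condensates and Sec.~\ref{sec:model} describes the model. Section~\ref{sec:transfer} introduces the operator on which the proofs rest. The results on the fidelity are derived in Sec.~\ref{sec:fid} and discussed in Sec.~\ref{sec:concl}. The Appendices contain the technical steps.

\section{Pair condensates and the coboson ansatz}
\label{sec:cond}

Let $x=(x_1,\dots,x_N)$ and $y=(y_1,\dots,y_N)$ be the positions of the fermions of kinds $a$ and $b$. Let $\cC$ be the set $0\le x_1<\dots<x_N<L$, of volume $L^N/N!$. We write $\mathfrak h$ for the antisymmetric periodic functions of $x$, with the scalar product of $L^2(\cC)$.

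We regard a wavefunction $W(x,y)$ as the kernel of an operator on $\mathfrak h$, so that $\langle X|W\rangle=\Tr X^\dagger W$. The corresponding norm is $\|\cdot\|$, and $\|\cdot\|_{\rm op}$ denotes an operator norm. We call a state \emph{positive} if it is a positive semidefinite operator.

If $B_g^\dagger$ creates one pair with wavefunction $g$, then $(B_g^\dagger)^N$ applied to the vacuum gives a multiple of
\begin{equation}
\Gamma(g)(x,y)=\det[g(x_i,y_j)] .
\end{equation}
These pair condensates are the number-projected BCS states. As an operator, $\Gamma(g)$ is the restriction of $g^{\otimes N}$ to $\mathfrak h$, so $\Gamma(g_1g_2)=\Gamma(g_1)\Gamma(g_2)$.

Take $\|g\|=1$ and let $s_1\ge s_2\ge\dots$ be the Schmidt coefficients, that is, the eigenvalues of $g^\dagger g$. Then $N!\|\Gamma(g)\|^2$ is the sum of $s_{i_1}\cdots s_{i_N}$ over distinct indices. Summing over one index at a time gives, for $Ns_1\le1$,
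\begin{equation}
(1-Ns_1)^N\le N!\,\|\Gamma(g)\|^2\le1 .
\label{eq:norm}
\end{equation}

The coboson ansatz is $\ket N=\Gamma(\phi)/\|\Gamma(\phi)\|$, where $\phi$ is the normalized single-pair ground state. If $\Psi$ is the normalized ground state of $N$ pairs and $\Gamma(g)\neq0$, we define
\begin{equation}
\cF_N(g)=\frac{|\langle\Gamma(g)|\Psi\rangle|^2}{\|\Gamma(g)\|^2},\qquad \cF_N=\cF_N(\phi).
\end{equation}

\section{The physical model}
\label{sec:model}

Both kinds of fermions have mass $m$ and periodic boundary conditions. Unlike fermions attract through a contact potential of strength $\gamma$. With $\lambda=m\gamma/(2\hbar^2)>0$ and units $\hbar^2/2m=1$,
\begin{equation}
H=-\sum_j(\partial_{x_j}^2+\partial_{y_j}^2)-4\lambda\sum_{i,j}\delta(x_i-y_j).
\end{equation}
This is defined by its quadratic form $h$ on the space $H^1$ of states with finite kinetic energy, and its spectrum is discrete.

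The single-pair ground state is $\phi=\phi_0/\|\phi_0\|$, with
\begin{equation}
\phi_0(x-y)=\sum_{k\in\mathbb Z}e^{-\ell|x-y+kL|},\qquad \ell\tanh(\ell L/2)=\lambda .
\end{equation}
As an operator, $\phi_0=2\ell(\ell^2-\partial^2)^{-1}$. Hence
\begin{equation}
\lambda\le\ell\le\lambda(1+2\eps),\qquad \|\phi_0\|^2\ge\frac L\ell,\qquad \|\phi\|_{\rm op}^2\le\frac4{\lambda L}.
\label{eq:phi}
\end{equation}
By Eq.~\eqref{eq:norm}, the normalization factor per pair is at least $1-4\eps$. By the usual criterion, the pairs are therefore ideal bosons as $\eps\to0$.

Below, $C$ and $\eps_0$ are positive numerical constants, independent of all parameters. The value of $C$ may change from line to line.

\section{Writing the problem in terms of a transfer operator}
\label{sec:transfer}

\subsection{Alternating configurations and hard-core bosons}

Let $S(x,x')$ be antisymmetric in $x$ and in $x'$. It equals $1$ when the points occur counterclockwise in the order $x'_1,x_1,\dots,x'_N,x_N$, and it vanishes when the two configurations do not alternate. For alternating configurations, let $A(x,x')$ be the union of the arcs that run counterclockwise from each point of $x'$ to the next point of $x$.

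For a continuous complex function $u$ on the ring with $\omega=\exp(-\int_0^Lu)\ne1$,
\begin{equation}
(1-\omega)\,\Gamma\big((\partial+u)^{-1}\big)(x,x')=S(x,x')\exp\Big(-\int_{A(x,x')}u\Big).
\label{eq:res}
\end{equation}
The symmetric kernel $\chi=|S|$ defines an operator on $L^2(\cC)$. It has a single eigenvalue of largest modulus, which we call $\kappa$. This eigenvalue is proportional to $L^N$ and satisfies $\kappa\ge(L/\pi N)^N$. Its eigenfunction is the ground state of hard-core bosons,
\begin{equation}
\theta(x)=\frac1{\sqrt{N!}}\prod_{j<k}\big|e^{2\pi ix_j/L}-e^{2\pi ix_k/L}\big| .
\end{equation}
The averages of $\theta^2$ and $\theta$ over $\cC$ are $1$ and $\sqrt{f_N}$. For the constant function $1$ and $M\geq1$,
\begin{equation}
\langle1|\chi^M|1\rangle\le\frac{L^N}{N!}\,\kappa^Mf_N\,e^{N/(2M+1)} .
\label{eq:Z0}
\end{equation}
These facts are derived in Appendix~\ref{app:chi}.

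\subsection{An operator that commutes with the Hamiltonian}

Let $Q$ act on wavefunctions through the kernel
\begin{equation}
Q(x,y;x',y')=S(x,x')\,S(y,y')\,e^{-\lambda|A(x,x')\triangle A(y,y')|},
\label{eq:Q}
\end{equation}
where $|A\triangle A'|$ is the length of the symmetric difference. Exchanging primed and unprimed variables replaces both sets by their complements and multiplies each $S$ by $(-1)^{N-1}$. The kernel is thus real, symmetric and bounded, so $Q$ is compact and self-adjoint.

\emph{For all $N$, $L$ and $\lambda>0$, the operator $Q$ commutes with $H$. The ground state $\Psi$ is nondegenerate, and}
\begin{equation}
Q\Psi=q\Psi,\qquad q=\|Q\|_{\rm op}.
\label{eq:top}
\end{equation}
The commutation is proved in Appendix~\ref{app:comm}. The other statements are proved in Appendix~\ref{app:gs}, by adapting Lieb's spin-reflection positivity~\cite{Lieb} to the continuum.

The construction is suggested by the relation between attractive fermions and non-crossing polymers in a random medium~\cite{Kardar}. The stationary states of such polymers are built from the semi-discrete model of O'Connell and Yor~\cite{OY,Barraquand,Corwin}, and $Q$ is in essence the second moment of one step of that model. It plays the role of a Baxter operator in the sense of Ref.~\cite{Pasquier}. None of these works is used in the proofs.

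\subsection{Estimates for the dilute system}

For large $\lambda$, the exponential in Eq.~\eqref{eq:Q} ties $y$ to $x$ and $y'$ to $x'$, so $Q$ resembles $\lambda^{-N}\chi$. Three estimates make this precise.

First, for $\eps\le\eps_0$ there is a normalized trial state $W_{\rm t}$ with
\begin{equation}
q\ge\langle W_{\rm t}|Q|W_{\rm t}\rangle\ge\lambda^{-N}\kappa\,e^{-CN\eps\ln(1/\eps)} .
\label{eq:E1}
\end{equation}
For fixed $N$ it satisfies $\|W_{\rm t}-\sqrt{N!}\,\theta\,\Gamma(\phi)\|\to0$ as $\eps\to0$, where $\theta$ acts as multiplication by $\theta(x)$. This state is constructed in Appendix~\ref{app:trial}.

Second, for $\eps\le\eps_0$ and even $M\ge2$,
\begin{equation}
\langle N|Q^M|N\rangle\le C(NM)^{3/2}\,\lambda^{-NM}\,\frac{N!}{L^N}\langle1|\chi^M|1\rangle\,e^{CNM^3\eps}.
\label{eq:E2}
\end{equation}
Third, for fixed $N$, $L$ and even $M\ge4$,
\begin{equation}
\limsup_{\lambda\to\infty}\;\lambda^{NM}\Tr Q^M\le\Tr\chi^M .
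\label{eq:E3}
\end{equation}
These two bounds are proved in Appendix~\ref{app:upper}.

\section{Fidelity with the exact ground state}
\label{sec:fid}

\subsection{Any number of pairs at finite attraction}

\emph{For all $N\ge1$, $L>0$ and $\lambda>0$,}
\begin{equation}
\boxed{\;\cF_N\le C N^3\,e^{CN\eps^{1/4}}f_N\;}
\label{eq:main}
\end{equation}

To prove this, take first $\eps\le\eps_0$. For even $M$ the operator $Q^M$ has no negative eigenvalues, so Eq.~\eqref{eq:top} gives $q^M\cF_N\le\langle N|Q^M|N\rangle$. Inserting Eqs.~\eqref{eq:Z0}, \eqref{eq:E1} and \eqref{eq:E2},
\begin{equation}
\cF_N\le C(NM)^{3/2}f_N\exp\Big[\frac N{2M+1}+CNM^3\eps+CNM\eps\ln\frac1\eps\Big].
\end{equation}
Choose $M=2\lceil\min(N,\eps^{-1/4})\rceil$. Then $M\le2N$, $M\le4\eps^{-1/4}$ and $N/(2M+1)\le1+N\eps^{1/4}$, which gives Eq.~\eqref{eq:main}. For $\eps>\eps_0$ the bound holds after enlarging $C$, because $\cF_N\le1$ and $f_N\ge(2/\pi)^N$.

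In particular, at fixed density and interaction strength,
\begin{equation}
\limsup_{N\to\infty}\cF_N^{1/N}\le\frac2\pi\,e^{C\eps^{1/4}} .
\label{eq:thermo}
\end{equation}
Exponential decay of a many-body overlap is common even for good trial states. What Eq.~\eqref{eq:thermo} shows is that the decay \emph{rate} does not become small in the regime for which the ansatz is designed.

\subsection{The ground state for very strong attraction}

In the rest of this section $N$ is fixed, $L=1$ and $\lambda\to\infty$. Error terms may depend on $N$.

\emph{With a suitable choice of phase,}
\begin{equation}
\big\|\Psi-\sqrt{N!}\,\theta\,\Gamma(\phi)\big\|\to0 .
\label{eq:gs}
\end{equation}
In other words, multiplying the ansatz by $\theta(x)$ makes it exact in the limit. For $N=2$ this factor is $\sqrt2\,|\sin\pi(x_1-x_2)|$, as found in Ref.~\cite{Cuestas}.

Let $q_2$ be the operator norm of $Q$ on the orthogonal complement of $\Psi$. Equation~\eqref{eq:E3} gives
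\[
(\lambda^Nq)^M+(\lambda^Nq_2)^M\le\Tr\chi^M+o(1),
\]
while Eq.~\eqref{eq:E1} gives $\lambda^Nq\ge\kappa-o(1)$. Since $\Tr\chi^M/\kappa^M\to1$ as $M\to\infty$, it follows that $\lambda^Nq\to\kappa$. Choosing $M$ with $\Tr\chi^M<2\kappa^M$ also gives $\limsup\lambda^Nq_2<\kappa$.

Now put $z=|\langle W_{\rm t}|\Psi\rangle|^2$. We have $\langle W_{\rm t}|Q|W_{\rm t}\rangle\le zq+(1-z)q_2$, so Eq.~\eqref{eq:E1} forces $z\to1$. This proves Eq.~\eqref{eq:gs}.

\subsection{Optimizing the pair wavefunction}

\emph{For every $N$,}
\begin{equation}
\boxed{\;\lim_{\lambda L\to\infty}\cF_N=\lim_{\lambda L\to\infty}\;\sup_g\,\cF_N(g)=f_N\;}
\label{eq:opt}
\end{equation}
The supremum includes pairs that are complex, break translation invariance, or are far from bosonic. Some values are $f_2=8/\pi^2$, $f_3=6/\pi^2$, $f_4=128/(3\pi^4)$ and $f_{10}\simeq0.044$. The proof has three steps.

\emph{Step 1: an inequality for hard-core bosons.} We claim that for $w\ge0$,
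\begin{equation}
\Big(\int_\cC\theta\prod_jw(x_j)\Big)^2\le\Big(\int_\cC\theta\Big)^2\Big(\int_0^1w^2\Big)^N .
\label{eq:prod}
\end{equation}
Gunson's identity~\cite{Gunson} states that for $2N$ ordered points $z$ on the ring,
\[
\sum_{|I|=N}\theta(z_I)\,\theta(z_{I^c})=2^N\theta(z_1,z_3,\dots)\,\theta(z_2,z_4,\dots).
\]
With $G(x)=\prod_jw(x_j)$, it gives
\[
\Big(\int_\cC\theta G\Big)^2=2^{N-1}\iint\chi(x,x')\theta(x)\theta(x')G(x)G(x')\le2^{N-1}\kappa\int_\cC\theta^2G^2 .
\]
Here we used $2G(x)G(x')\le G(x)^2+G(x')^2$ and $\chi\theta=\kappa\theta$. The quantity $N!\int_\cC\theta^2G^2$ is the $N\times N$ Toeplitz determinant with symbol $w^2$. By Hadamard's inequality it is at most $(\int w^2)^N$. Every step is an equality for $w=1$, so Eq.~\eqref{eq:prod} follows.

\emph{Step 2: highly entangled pairs.} Let $\|g\|=1$ and $Y=\phi g^\dagger$. Then
\[
\langle\Gamma(g)|\theta\,\Gamma(\phi)\rangle=\int_\cC\theta(x)\det[Y(x_i,x_j)]\,dx .
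\]
By the Cauchy--Schwarz inequality, $w(x)=|Y(x,x)|$ satisfies $\int w^2\le1$, and hence $\int w\le1$. In the expansion of the determinant, a cycle of length $k\ge2$ has absolute integral at most $\|Y\|^k\le(4/\lambda)^{k/2}$, by Eq.~\eqref{eq:phi}. Since $\theta$ is bounded, only the diagonal term survives, with an error $O(1/\lambda)$ that is uniform in $g$.

Now $\int_\cC\theta=\sqrt{f_N}/N!$. Equations~\eqref{eq:gs} and \eqref{eq:prod} therefore give
\begin{equation}
N!\,|\langle\Gamma(g)|\Psi\rangle|^2\le f_N+o(1)
\label{eq:step2}
\end{equation}
uniformly in $g$. For $g=\phi$ we have $Y(x,x)=1$, so equality holds up to $o(1)$, and $\cF_N\to f_N$ by Eq.~\eqref{eq:norm}. The same two equations give $\cF_N(g)\le f_N+o(1)$ whenever $s_1\le\lambda^{-1/4}$.

\emph{Step 3: arbitrary pairs.} Write $g=\sum_i\sqrt{s_i}\,|u_i\rangle\langle v_i|$, and let $\nu_i$ be the occupation of mode $i$ in the normalized state $\Gamma(g)$. Since $\sum_i\nu_i=N$, at most $N\lambda^{1/2}$ modes have $\nu_i>\lambda^{-1/2}$. Let $g'$ be $g$ with these modes deleted. Let $P$ project $\mathfrak h$ onto the states in which the corresponding $v_i$ are empty, so that $\Gamma(g)P=\Gamma(g')$.

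For any normalized orbital $v$ with number operator $n_v$, we have $\Tr[\Gamma(\phi^2)n_v]\le\|\phi\|_{\rm op}^2\le4/\lambda$. Also, $1-P$ is bounded by the sum of the $n_{v_i}$ over the deleted modes. Thus $\|\theta\,\Gamma(\phi)(1-P)\|^2=O(\lambda^{-1/2})$, and Eq.~\eqref{eq:gs} gives $\|\Psi(1-P)\|=o(1)$ uniformly in $g$. Hence
\[
\sqrt{\cF_N(g)}\le\sqrt{p\,\cF_N(g')}+o(1),\qquad p=\frac{\|\Gamma(g')\|^2}{\|\Gamma(g)\|^2}\le1,
\]
where the first term on the right is absent if $p=0$. If $p\le\lambda^{-1/4}$, the fidelity is $o(1)$. Otherwise every occupation in $\Gamma(g')$ is at most $\lambda^{-1/2}/p\le\lambda^{-1/4}$.

It remains to note that $s_1\le\nu_1$ for any normalized pair wavefunction. Indeed, let $e_k$ be the elementary symmetric polynomials of $s_2,s_3,\dots$. Then $\nu_1=s_1e_{N-1}/(s_1e_{N-1}+e_N)$ and $e_N\le(1-s_1)e_{N-1}$. Step~2 therefore applies to $g'/\|g'\|$, which completes the proof of Eq.~\eqref{eq:opt}.

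\section{Concluding remarks}
\label{sec:concl}

The value $8/\pi^2$ for two pairs belongs to a sequence that decays as $\sqrt N(2/\pi)^N$. Equation~\eqref{eq:main} shows that a decay at least this fast, up to a correction to the rate that vanishes with $\eps$, persists at finite attraction and in the thermodynamic limit. Equation~\eqref{eq:opt} shows that the base $2/\pi$ in that uniform bound cannot be lowered. It also shows that the failure lies in the condensate form itself: for strong attraction the coboson ansatz is already the best pair condensate, and what it lacks is the correlation factor $\theta$.

Some questions remain open. We have not proved a lower bound that matches Eq.~\eqref{eq:thermo} when $N\to\infty$ at fixed $\eps$. The optimization over $g$ was carried out only for fixed $N$. We have not tried to optimize the exponent $1/4$ or the prefactor $N^3$. Finally, the operator $Q$ relies on the contact interaction and on the absence of a trap, so other geometries need a different argument.

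\appendix

\section{Properties of the alternation kernel}
\label{app:chi}

For two points $x,x'\in[0,L)$, the kernel of $(\partial+u)^{-1}$ is $(1-\omega)^{-1}c(x,x')\exp(-\int_{x'}^xu)$. Here $c=1$ for $x>x'$ and $c=\omega$ for $x<x'$. The exponentials factor out of the determinant.

If two configurations in $\cC$ do not alternate, $[c(x_i,x'_j)]$ has two equal rows or columns. If they alternate, subtracting consecutive rows gives the determinant $(1-\omega)^{N-1}$ for $x'_1<x_1$, and $(-1)^{N-1}\omega(1-\omega)^{N-1}$ for $x_1<x'_1$. In the second case $\int_Au=\sum_j\int_{x'_j}^{x_j}u+\int_0^Lu$, which accounts for the factor $\omega$. This proves Eq.~\eqref{eq:res}.

For odd $N$ we have $S=\chi$ on $\cC\times\cC$. For even $N$ we repeat the calculation with antiperiodic functions. This replaces $\omega$ by $-\omega$ and removes the sign. Now let $u$ be a constant tending to zero. We find that $\chi$ is diagonal in the basis of plane-wave Slater determinants on $\cC$ with momenta $K_j\in\frac{2\pi}L(\mathbb Z+\frac{N-1}2)$. The eigenvalues are
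\begin{equation}
2\prod_j(iK_j)^{-1}\quad(N\text{ even}),\qquad L\prod_{K_j\ne0}(iK_j)^{-1}\quad(N\text{ odd, one }K_j=0),
\end{equation}
and zero in the remaining case. The modulus is largest only for the Fermi sea $|K_j|<K_F=\pi N/L$. Its Slater determinant is a Vandermonde determinant, proportional to $\theta$. This gives the stated properties of $\kappa$.

The squared overlap of a basis state with the normalized constant function is~\cite{DeNardis,Gamayun}
\begin{equation}
N!\prod_{K_j>0}\frac4{(K_jL)^2}
\end{equation}
if $\{K_j\}=\{-K_j\}$, and zero otherwise. This also follows from de Bruijn's Pfaffian formula~\cite{deBruijn}: for nonzero momenta, $L^{-1}\iint\operatorname{sgn}(y-x)e^{iKx+iK'y}=2\delta_{K,-K'}/(iK)$, and for odd $N$ the unpaired orbital must have $K=0$. The Fermi sea gives Eq.~\eqref{eq:fN}.

Put $r=2M+2$. The ratio of $\langle1|\chi^M|1\rangle$ to $(L^N/N!)\kappa^Mf_N$ is a sum of $\prod K^{-r}$ over sets of $\lfloor N/2\rfloor$ positive momenta, divided by the term of the Fermi sea. Each set arises by removing some momenta from the sea and adding equally many. Dropping the condition ``equally many'' bounds the ratio by
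\[
\prod_{0<K<K_F}\big[1+(K/K_F)^r\big]\prod_{K>K_F}\big[1+(K_F/K)^r\big]\le\exp\Big[\frac N2\Big(\frac1{r+1}+\frac1{r-1}\Big)\Big].
\]
In the last step the sums are bounded by integrals. This is valid because the summands are convex and the momenta are the midpoints of cells of width $2\pi/L$, with a cell boundary at $K_F$. Equation~\eqref{eq:Z0} follows.

\section{Commutation of the transfer operator with the Hamiltonian}
\label{app:comm}

\emph{Gaussian representation.} Let $\eta$ be a Fej\'er kernel on the ring with unit integral. Let $\xi$ be the real centered Gaussian trigonometric polynomial with $\mathbb E\,\xi(s)\xi(s')=2\lambda\eta(s-s')$. Let $U$ be the operator on $\mathfrak h$ with kernel $S(x,x')\exp(i\int_A\xi)$. The map $Q_\eta W=\mathbb E\,UWU^\dagger$ has kernel
\[
Q_\eta=S(x,x')S(y,y')\,e^{-\lambda\int d\,d_\eta},\qquad d=1_{A(x,x')}-1_{A(y,y')},\quad d_\eta=\eta*d .
\]
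Since $d$ has total variation at most $4N$, this kernel tends uniformly to $Q$ as $\eta\to\delta$. Hence $Q$ commutes with $W\mapsto W^\dagger$ and maps positive states to positive states.

\emph{The commutator.} By Eq.~\eqref{eq:res}, $U$ is almost surely a multiple of $\Gamma((\partial-i\xi)^{-1})$. The operators
\[
h_\pm=-(\partial\pm i\xi)(\partial\mp i\xi)=-\partial^2-\xi^2\pm i\dot\xi
\]
obey the Darboux relation $h_+(\partial-i\xi)^{-1}=(\partial-i\xi)^{-1}h_-$. Here a dot denotes the spatial derivative. With $T=-\sum_j\partial_{x_j}^2$, it follows that
\begin{equation}
[T,U](x,x')=U(x,x')\sum_j\big[\xi^2(x_j)-\xi^2(x'_j)-i\dot\xi(x_j)-i\dot\xi(x'_j)\big].
\end{equation}
The complex conjugate relation applies to the variables $y,y'$.

In the Gaussian average with weight $\exp(i\int\xi d)$, the factor $\dot\xi$ is replaced by $2i\lambda\dot d_\eta$, and $\xi^2$ by $2\lambda\eta(0)-4\lambda^2d_\eta^2$. Put $\varrho=\sum_j(\delta_{x_j}-\delta_{y_j})$ and define $\varrho'$ likewise, so that $\dot d=\varrho'-\varrho$. The terms with $\dot\xi$ then give
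\[
2\lambda\int(\varrho+\varrho')\,\eta*(\varrho'-\varrho)=V_\eta(x',y')-V_\eta(x,y),
\]
where
\[
V_\eta=-4\lambda\sum_{i,j}\eta(x_i-y_j)+2\lambda\sum_{i\ne j}\big[\eta(x_i-x_j)+\eta(y_i-y_j)\big].
\]
Therefore $[T_x+T_y+V_\eta,Q_\eta]$ has the kernel
\begin{equation}
-4\lambda^2Q_\eta\sum_j\big[d_\eta^2(x_j)-d_\eta^2(x'_j)+d_\eta^2(y_j)-d_\eta^2(y'_j)\big].
\label{eq:rem}
\end{equation}
When the $4N$ points are distinct, $d$ jumps between $0$ and $\pm1$ at each of them, so $d_\eta^2\to1/4$ there. The kernel \eqref{eq:rem} thus tends to zero boundedly and almost everywhere.

\emph{Removing the smoothing.} As a function of $x_1$, the kernel $Q$ is piecewise Lipschitz with slope at most $\lambda$. Its only jumps are bounded ones at $x_1=x'_j$. Hence $\partial_{x_1}Q\Phi$ is the sum of a bounded kernel applied to $\Phi$ and of bounded kernels applied to the restrictions $\Phi|_{x'_j=x_1}$. By the Cauchy--Schwarz inequality, each term has $L^2$ norm bounded by a multiple of $\|\Phi\|$. The other variables behave in the same way, so $Q$ is bounded from $L^2$ to $H^1$.

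Let $\Phi$ and $\Phi'$ be smooth states. By dominated convergence $Q\Phi$ is continuous, and $Q_\eta\Phi\to Q\Phi$ uniformly. We can therefore let $\eta\to\delta$ in the matrix element of the commutator. The terms of $V_\eta$ for like fermions vanish in the limit, by antisymmetry. We obtain
\begin{equation}
h(\Phi,Q\Phi')=h(Q\Phi,\Phi').
\end{equation}
By continuity this extends to all of $H^1$. Thus $Q$ preserves every eigenspace of $H$.

\section{Identification of the ground state}
\label{app:gs}

Write $h=h_{\rm kin}-4\lambda v$, and let $\rho_k=\sum_je^{2\pi ikx_j/L}$. For positive states $X,W\in H^1$, Fej\'er summation of the delta function gives
\begin{equation}
v(X,W)=\frac1L\sum_k\|X^{1/2}\rho_kW^{1/2}\|^2\ge0 .
\label{eq:v}
\end{equation}
The ground space is invariant under $W\mapsto W^\dagger$, so it is spanned by Hermitian operators. Let $W=W_+-W_-$ be a Hermitian ground state, split into positive and negative parts. Then $|W|=W_++W_-$ has the same norm and the same kinetic energy $2\Tr TW^2$. By Eq.~\eqref{eq:v}, its interaction energy is no larger. So $|W|$, $W_+$ and $W_-$ lie in the ground space.

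\emph{Claim: a nonzero positive ground state $W$ is not orthogonal to any nonzero positive $X\in H^1$.}

Suppose $\Tr XW=0$, so that $XW=0$. Then $h_{\rm kin}(X,W)=0$, and the eigenvalue equation gives $h(X,W)=0$. Equation~\eqref{eq:v} now implies $X\rho_kW=0$ for all $k$. The state $\rho_k^\dagger X\rho_k$ is again positive, in $H^1$ and orthogonal to $W$. By induction, $XRW=0$ for every polynomial $R$ in the $\rho_k$.

These polynomials are dense in the continuous symmetric functions. So the product of a function in the range of $X$ with one in the range of $W$ vanishes almost everywhere. Since $X\ne0$, the kernel $W(x,y)$ vanishes on a set of positive measure.

In each cell cut out by the hyperplanes $x_i=y_j$, $W$ solves the Helmholtz equation and is analytic. It therefore vanishes in a whole cell. The delta terms then vanish on the faces of that cell, so $W$ is analytic across them and vanishes in the adjacent cells too. Continuing, we get $W=0$, a contradiction. This proves the claim.

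By the claim, $W_+$ and $W_-$ cannot both be nonzero, so every Hermitian ground state is positive up to a sign. Two such states cannot be orthogonal. The ground state $\Psi$ is therefore unique and can be taken positive. By Appendix~\ref{app:comm}, it is an eigenvector of $Q$.

Finally, $Q$ has a normalized Hermitian eigenvector $X$ with eigenvalue $\pm\|Q\|_{\rm op}$. Put $X_*=|X|$. Since $Q$ preserves positivity, $\langle X_*|Q|X_*\rangle\ge|\langle X|Q|X\rangle|$. So $X_*$ is a positive eigenvector with eigenvalue $\|Q\|_{\rm op}$, and it lies in $H^1$. By the claim it is not orthogonal to $\Psi$, so the two eigenvalues agree. This proves Eq.~\eqref{eq:top}.

\section{A trial state for the largest eigenvalue}
\label{app:trial}

Set $\delta=\ln(1/\eps)/(2\lambda)$ and $L'=L-4N\delta=L[1-2\eps\ln(1/\eps)]$. If all cyclic gaps of $x$ exceed $4\delta$, shorten each by $4\delta$, and let $\theta_\delta(x)$ be the value of $\theta$ for the resulting configuration on a ring of length $L'$. Otherwise put $\theta_\delta=0$. Let $\phi_\delta(r)=e^{-\lambda|r|}$ for $|r|<\delta$ and zero elsewhere, so that $\int\phi_\delta^2=(1-\eps)/\lambda$.

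We take $W=\theta_\delta\,\Gamma(\phi_\delta)$ and $W_{\rm t}=W/\|W\|$. On the support of $W$, each $x_j$ has a unique partner $y_j=x_j+r_j$ with $|r_j|<\delta$. Hence
\[
\|W\|^2=\Big(\frac{1-\eps}\lambda\Big)^N\int_\cC\theta_\delta^2 .
\]
For fixed $N$ and $\eps\to0$, we have $\theta_\delta\to\theta$ uniformly and $\|\phi_\delta/\|\phi_\delta\|-\phi\|\to0$. Also, $\|\Gamma(g_1)-\Gamma(g_2)\|\le N\|g_1-g_2\|$ for normalized $g_1,g_2$. This gives the convergence stated below Eq.~\eqref{eq:E1}.

To estimate $\langle W|Q|W\rangle$, unroll the ring and label the points so that $x'_j<x_j<x'_{j+1}$ for all $j\in\mathbb Z$. Alternation of $y$ and $y'$ means $y'_{j+k}<y_j<y'_{j+k+1}$ for some $k$ independent of $j$.

\emph{Terms with $k=0$.} The integrand is nonnegative, so we may keep only configurations in which all $2N$ gaps of $x\cup x'$ exceed $2\delta$. There the symmetric difference has length $\sum_j(|r_j|+|r'_j|)$, and the integrals over $r_j,r'_j$ give $[(1-\eps)/\lambda]^{2N}$.

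Shortening each of the $2N$ gaps by $2\delta$ turns the remaining integral into $\langle\theta|\chi|\theta\rangle$ on the ring of length $L'$, times a factor $L/L'$ from the overall rotation. The same factor appears in $\int\theta_\delta^2$. These terms thus contribute at least
\begin{equation}
\lambda^{-N}\kappa\,[(1-\eps)L'/L]^N\,\|W\|^2 .
\label{eq:pos}
\end{equation}

\emph{Terms with $k\ne0$.} These can be negative when $N$ is even. For $k<0$ we have $0<x_j-x'_j<2\delta$ and $0<y'_j-y_j<2\delta$ for all $j$. Then $|A(x,x')|<2N\delta$ and $|A(y,y')|>L-2N\delta$, so $|Q|\le e^{-\lambda L'}$. The case $k>0$ follows by exchanging primed and unprimed variables. By the Schur test and $\kappa\ge(L/\pi N)^N$, these terms contribute in modulus at most
\[
2(2\delta)^{2N}e^{-\lambda L'}\|W\|^2\le2\lambda^{-N}\kappa\,[\pi\eps\ln^2(1/\eps)]^N e^{-\lambda L'}\|W\|^2 .
\]
For $\eps\le\eps_0$ we have $\lambda L'\ge1/(2\eps)$, and this is less than $\eps$ times Eq.~\eqref{eq:pos}, for every $N$. Equation~\eqref{eq:E1} follows.

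\section{Upper bounds for powers of the transfer operator}
\label{app:upper}

\emph{A pointwise bound on the ansatz.} Write $\phi_0=2\ell(\partial+\ell)^{-1}[(\partial+\ell)^{-1}]^\dagger$. Equation~\eqref{eq:res} gives
\[
\Gamma(\phi_0)(x,y)=\frac{(2\ell)^N}{(1-e^{-\ell L})^2}\int_\cC dz\,S(x,z)S(y,z)\,e^{-\ell|A(x,z)|-\ell|A(y,z)|}.
\]
Between consecutive points of $z$ there is exactly one point of $x$ and one of $y$. Such a grouping into couples is encoded by a function $\beta$ on the ring with values in $\{-1,0,1\}$. It jumps by $+1$ at each $x_j$ and by $-1$ at each $y_j$, and it vanishes between couples.

For fixed $\beta$, the exponent is $-\ell\int|\beta|-2\ell\sum_jt_j$, where $t_j$ is the distance from $z_j$ to the next couple. Extending each $t_j$ to $(0,\infty)$ and using $\ell\ge\lambda$,
\begin{equation}
|\Gamma(\phi_0)(x,y)|\le(1-e^{-\ell L})^{-2}\sum_\beta e^{-\lambda\int|\beta|}.
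\end{equation}
Together with Eqs.~\eqref{eq:norm} and \eqref{eq:phi}, this gives for $\eps\le\eps_0$
\begin{align}
\langle N|Q^M|N\rangle&\le Ce^{CN\eps}\,\frac{N!\,\lambda^N}{L^N}\,Z,\label{eq:Z}\\
Z&=\int\sum_{\beta,\beta'}\prod_{k=1}^M\chi(x^k,x^{k-1})\chi(y^k,y^{k-1})\;e^{-\lambda\int_0^LD(s)ds}.\nonumber
\end{align}
The integral runs over $M+1$ ``rows'' $x^k,y^k\in\cC$, $k=0,\dots,M$. The functions $\beta$ and $\beta'$ belong to rows $0$ and $M$. The integer
\[
D=|\beta|+|\beta'|+\sum_{k=1}^M|\sigma_k-\tau_k|
\]
measures the mismatch, where $\sigma_k$ and $\tau_k$ are the indicators of $A(x^k,x^{k-1})$ and $A(y^k,y^{k-1})$.

\emph{Reduction to words.} Let $J=N(M+1)$. As $s$ runs from $0$ to $L$, we meet $J$ points of each kind, which we call events. An $x$-event in row $k$ lowers $\sigma_k$ and raises $\sigma_{k+1}$. In rows $0$ and $M$, the missing variable is replaced by a jump of $\beta$ or $\beta'$. The $y$-events act in the same way on $\tau$.

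A \emph{word} consists of the initial values of $(\beta,\sigma,\tau,\beta')$ and the kind and row of each successive event. Keeping only $\sigma$ and the $x$-events gives an \emph{$x$-word}. If $\mathcal N$ is the number of possible $x$-words, then
\begin{equation}
\langle1|\chi^M|1\rangle=\mathcal N L^J/J!\,.
\label{eq:count}
\end{equation}

Fix a word, with mismatches $D_0,\dots,D_{2J}=D_0$ on intervals of lengths $l_0,\dots,l_{2J}$. Put $\mu=J/L$ and insert $1=e^{J}e^{-\mu\sum l_i}$. Drop the exponential for the last interval and extend the other $l_i$ to $(0,\infty)$. The word then contributes to $Z$ at most $e^J$ times its \emph{weight}
\[
\prod_{i=0}^{2J-1}(\lambda D_i+\mu)^{-1}.
\]
The weight is invariant under cyclic rotation of the word. So the words that visit $D=0$ weigh at most $2J$ times as much as the words that start at $D=0$.

\emph{Counting.} A word that starts at $D=0$ splits into excursions between successive visits to $D=0$. In each excursion, the two kinds of events occur equally often in every row. For row $0$ this holds because $\beta$ returns to zero. It passes from row $k-1$ to row $k$ because $\sigma_k-\tau_k$ returns to zero.

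Fix the $x$-word, and consider an excursion that contains $j$ of its events.
\begin{itemize}
\item If $j=1$, there are two possible orders and the intermediate mismatch is $2$. The total weight is at most $2/(2\lambda\mu)=(\lambda\mu)^{-1}$.
\item If $j\ge2$, there are at most $(M+1)^{j-1}$ orders of the $y$-events and at most $4^j\le16^{j-1}$ interleavings. Each has weight at most $\mu^{-1}\lambda^{1-2j}$.
\end{itemize}
In both cases the total is at most $(\lambda\mu)^{-j}\alpha^{j-1}$, where
\[
\alpha=16(M+1)\mu/\lambda=16(M+1)^2\eps .
\]
Summing over all ways to cut the $x$-word into excursions gives at most $(\lambda\mu)^{-J}(1+\alpha)^J$.

For the words that never visit $D=0$, there are at most $9\cdot2^M$ initial values of $(\beta,\tau,\beta')$, $(M+1)^J$ orders of the $y$-events and $4^J$ interleavings. Each such word weighs at most $\lambda^{-2J}$. Since $M\le J$, their total for a given $x$-word is at most $9(\lambda\mu)^{-J}\alpha^J$.

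Using Eq.~\eqref{eq:count} and $J!\,e^J\le e\sqrt J\,J^J$, we obtain
\begin{equation}
Z\le(2J+9)\,\mathcal N e^J(\lambda\mu)^{-J}(1+\alpha)^J\le CJ^{3/2}\lambda^{-J}\langle1|\chi^M|1\rangle\,e^{16N(M+1)^3\eps}.
\end{equation}
With Eq.~\eqref{eq:Z}, this proves Eq.~\eqref{eq:E2}.

\emph{The trace.} $\Tr Q^M$ is bounded by an integral of the same type as $Z$, with rows labelled modulo $M$ and without $\beta,\beta'$. For fixed $N$ and $M$ there are finitely many words. Each has $2NM+1$ intervals, and $D$ cannot vanish on two consecutive ones. Every interval with $D>0$ costs a factor $O(1/\lambda)$. Up to $O(\lambda^{-NM-1})$, we may therefore keep only the words with $D=0$ on the first, third, \dots, and last interval.

In such a word the events come in consecutive couples. Because $M>2$, an event cannot be undone by a single event of the same kind. Each couple is thus an $x$-event and a $y$-event of the same row, in either order, with $D=2$ between them. It contributes a factor of at most $2/(2\lambda)$. The remaining intervals give at most $L^{NM}/(NM)!$, which is the contribution of the $x$-word to $\Tr\chi^M$. Summing over $x$-words proves Eq.~\eqref{eq:E3}.

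\end{document}
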